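\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{innerass}{Assumption}
\newenvironment{assumption}[1]{\renewcommand\theinnerass{#1}\innerass}{\endinnerass}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ec}{\mathbb{E}_{\mathrm{ctl}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Changes-in-Changes Meets Synthetic Control:\\
Triply Robust Identification and Efficient Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Changes-in-changes (CiC), lagged-outcome unconfoundedness (LOU), and synthetic control (SC) rest on non-nested assumptions and can give different answers. We determine exactly when a researcher with several control groups can avoid choosing among them. The counterfactual distribution is identified under the assumption that at least one of the three holds if and only if, before treatment, the relative density of the treated group is a function of the relative densities of the control groups. The function may be nonlinear. For a $d$-dimensional outcome, this condition holds at almost every smooth design with $d+2$ control groups, and $d+1$ groups identify the CiC model without any monotonicity. Both numbers are sharp. Parallel trends can be added to the list if and only if the function is linear. When the function is smooth, we construct a root-$n$ Wald interval that is valid uniformly over the union of the models. At smooth laws where no linear synthetic control exists, the estimator is as efficient as if the correct assumption were known. For repeated cross-sections, we obtain bounds whose width is controlled by a measurable loss of information between the two periods.

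\bigskip\noindent\textbf{Keywords}: Changes-in-Changes, Multiple Control Groups, Robust Identification, Semiparametric Efficiency, Synthetic Control.

\bigskip\noindent\textbf{JEL codes:} C14, C21, C23
\end{abstract}

\section{Introduction}

A researcher who observes individuals before and after a group-level policy change has several identification strategies available. Difference-in-differences (DiD) assumes parallel trends. Changes-in-changes (CiC) assumes that outcomes are monotone transformations of a stable unobservable \citep{AI06}. Lagged-outcome unconfoundedness (LOU) assumes that individuals with the same past are comparable \citep{DL19}. Synthetic control (SC) assumes that the treated group is a stable combination of other groups \citep{ADH10}. These assumptions are non-nested, and the conclusions of a study can depend on which one is adopted.

Two recent papers use multiple control groups to avoid the choice. \citet{SXZ25} identify the average treatment effect on the treated (ATT) under either parallel trends or an SC condition, both stated for means. \citet{CDST25} cover DiD, CiC, and LOU, but they need a \emph{close comparison group}, whose pre-treatment distribution equals that of the treated group. Such an exact match need not exist, however many control groups there are. Two questions remain. Exactly when can the strategies be combined, and what does combining them cost?

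In this paper, we answer these questions for two-period designs. The central object is the vector of probabilities that a control individual belongs to each control group, given the outcome in one period. We call it the \emph{score}. Under CiC, the distribution of the score is the same in both periods. Under LOU, the score can only become less informative, and if it loses no information then each individual's score stays fixed. The control groups therefore either rule out CiC or pin down how scores are carried over time. This identifies the counterfactual distribution whenever the treated group's pre-treatment density, relative to the pooled controls, is a function of the score. We call such a function a \emph{nonlinear synthetic control}, and we show that its existence is also necessary (Theorem~\ref{thm:id}).

Unlike a close comparison group, a nonlinear synthetic control typically exists. For an outcome in $\R^d$, it exists at almost every smooth design with $d+2$ control groups, so three groups are enough for a scalar outcome. If CiC alone is maintained, $d+1$ control groups identify the model for an arbitrary one-to-one transformation, without monotonicity or continuity. Neither number can be lowered (Theorem~\ref{thm:count}).

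We then turn to estimation. Our estimator lets the data select a strategy, a step that ordinarily destroys uniform validity \citep{LP05}. Here it does not, because the rule can select a false strategy only when the resulting bias is negligible. The usual Wald interval is valid uniformly over the union of the three models (Theorem~\ref{thm:unif}). At smooth laws where no linear synthetic control exists, the estimator also attains the semiparametric efficiency bound of CiC or of LOU, whichever holds (Theorem~\ref{thm:eff}). At such laws, robustness has no first-order cost.

\paragraph{Related literature}
The paper is connected to three lines of work. The first concerns robustness across identification strategies. We replace the sufficient condition of \citet{CDST25} by necessary and sufficient ones. From \citet{SXZ25} we take the device of applying an SC contrast to a forecast error. Our results concern whole distributions and are uniform, whereas theirs concern means and are pointwise. Our SC assumption is stated for distributions, so their theorem is not a special case of ours. The use of additional control groups to detect hidden bias goes back at least to \citet{R87}.

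The second concerns nonseparable models. \citet{AI06} require a scalar unobservable and monotonicity. For vector outcomes, \citet{TGR24} require cyclical comonotonicity, and \citet{G23} justifies quantile-based synthetic controls through an isometry condition. We need none of these restrictions. \citet{ST25} study efficient CiC estimation for scalar outcomes. Theorem~\ref{thm:eff} treats vector outcomes and the overidentifying restrictions that several control groups create.

The third concerns transport of several measures by one map. The martingale property of likelihood ratios that we use is due to \citet{B53}, and \citet{WZ22} describe the transports that lose no information. The idea that several pairs of distributions can determine a map appears in machine learning \citep{HM16,XB23,SF24}. The closest result is that of \citet{BY26}, who embed density ratios by Whitney's theorem and show that $2d+2$ generic densities determine a diffeomorphism. We lower this number to $d+1$, allow all Borel injections, and show that $d+1$ is then sharp. Our dimension counts follow \citet{SYC91} and \citet{BGS20}.

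\paragraph{Organization of the paper}
Section~\ref{sec:setup} gives the model and the identification results. Section~\ref{sec:est} develops estimation and inference. Section~\ref{sec:rc} treats repeated cross-sections, and Section~\ref{sec:conc} concludes. All proofs are in the appendix.

\section{Setup and identification}\label{sec:setup}

\subsection{Panel model with several control groups}

Each individual belongs to a group $G\in\{1,\ldots,J+1\}$, and every group has positive probability. There are two periods, $t=0,1$. Group 1 is treated in period 1, and the $J$ control groups are never treated. The potential outcomes $Y_t(0)$ and $Y_t(1)$ take values in $\R^d$. We assume no anticipation, so we observe $(G,Y_0,Y_1)$ with $Y_0=Y_0(0)$ and $Y_1=Y_1(\mathbf 1\{G=1\})$.\footnote{With covariates, the results of this section apply conditionally on each covariate value.}

Let $F_{g,t}$ be the law of $Y_t(0)$ in group $g$. All of these laws are observed except the counterfactual distribution $F_{1,1}$. For a bounded Borel function $c$, the target parameter is
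\[
\theta\equiv\E[c(Y_1(1))\mid G=1]-\mu,\qquad \mu\equiv\int c\,dF_{1,1}.
\]
Identifying $\theta$ for every $c$ is the same as identifying $F_{1,1}$.

Write $\Ec$ for expectation given $G\ne1$. For $g\ge2$, let $\pi_g\equiv\mathbb P(G=g\mid G\neq1)$, and let $F_t\equiv\sum_{g\ge2}\pi_gF_{g,t}$ be the pooled control law. Let $\G\equiv(\mathbf 1\{G=g\})_{g\ge2}$. The score in period $t$ is
\[
\rho_t(y)\equiv\Ec[\G\mid Y_t=y]=\Big(\pi_g\frac{dF_{g,t}}{dF_t}(y)\Big)_{g\ge2}.
\]
It takes values in the probability simplex of $\R^J$. The following condition is maintained throughout.

\begin{assumption}{O}[Overlap]
$F_{1,0}$ has a density $r$ with respect to $F_0$.
\end{assumption}

We call the law of $(G,Y_0)$ the \emph{design}. A parameter is \emph{identified at a design} under a model if any two members of the model that have this design and the same law of $(G,Y_0,Y_1)$ give it the same value. Identification at a design is thus a guarantee that holds whatever the post-treatment data turn out to be.

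\subsection{Identification assumptions}

We consider four assumptions. Only one of them will be required to hold.

\begin{assumption}{CiC}[Changes-in-Changes]
There is a one-to-one Borel map $h$, defined on a Borel set of $F_0$-probability one, that carries $F_{g,0}$ to $F_{g,1}$ for every $g\ge1$.
\end{assumption}

\begin{assumption}{LOU}[Lagged-Outcome Unconfoundedness]
$Y_1(0)$ is independent of $G$ given $Y_0$.
\end{assumption}

\begin{assumption}{SC}[Synthetic Control]
The laws $F_{2,0},\ldots,F_{J+1,0}$ are linearly independent, and there are real weights $w_g$ such that $F_{1,t}=\sum_{g\ge2}w_gF_{g,t}$ for $t=0,1$.
\end{assumption}

\begin{assumption}{PT}[Parallel Trends]
$\E[c(Y_1(0))-c(Y_0)\mid G=g]$ is the same for every $g\geq1$.
\end{assumption}

Assumption CiC holds when $Y_t(0)=h_t(U_t)$, the Borel maps $h_t$ are one-to-one, and $U_0$ and $U_1$ have the same law within each group. It covers selection on fixed effects with stationary shocks, and it leaves the dependence between $U_0$ and $U_1$ free in every group. Assumption LOU covers selection on the past outcome. The mixture representation in Assumption SC holds when the treated group's distribution of latent types is a combination of those of the controls, however noisily types are mapped to outcomes \citep[cf.][]{SSMB22}.

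The next two conditions are of a different kind, since they involve only the design.

\begin{assumption}{NS}[Nonlinear Span]
There is a Borel function $\Phi$ such that $r=\Phi(\rho_0)$, $F_0$-almost surely.
\end{assumption}

\begin{assumption}{LS}[Linear Span]
Assumption NS holds with a linear $\Phi$. Equivalently, $F_{1,0}$ is a linear combination of $F_{2,0},\ldots,F_{J+1,0}$.
\end{assumption}

A close comparison group is the special case of LS in which one control group receives all the weight. Assumption NS is much weaker, and it holds whenever $\rho_0$ is one-to-one.

\subsection{Triply robust identification}

The identification formula has three ingredients. The first is the \emph{information loss}
\[
I\equiv\Ec|\rho_0(Y_0)|^2-\Ec|\rho_1(Y_1)|^2 .
\]
This is the increase in the mean squared error of predicting $\G$ when $Y_1$ is used in place of $Y_0$. It is zero under CiC and nonnegative under LOU.

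The second is a forecast of the untreated outcome. Let
\[
b_L(y)\equiv\Ec[c(Y_1)\mid Y_0=y],\qquad \Psi(s)\equiv\Ec[c(Y_1)\mid\rho_1(Y_1)=s],
\]
in any bounded versions. Set $b\equiv b_L$ if $I>0$, and $b\equiv\Psi\circ\rho_0$ otherwise. The second forecast matches an individual with those controls whose score in period 1 equals the individual's score in period 0.

The third is the vector of best linear weights. Let $\Sigma\equiv\Ec[\rho_0\rho_0']$, $\beta\equiv\Sigma^{+}\Ec[\rho_0r]$, and $w_g\equiv\pi_g\beta_g$, where $\Sigma^+$ is the Moore--Penrose inverse.

\begin{theorem}\label{thm:id}
Fix a design.
\begin{enumerate}
\item Let Assumption NS hold. If at least one of Assumptions CiC, LOU, and SC holds, then for every bounded Borel $c$,
\begin{equation}\label{eq:id}
\theta=\E[c(Y_1)-b(Y_0)\mid G=1]-\sum_{g\ge2}w_g\,\E[c(Y_1)-b(Y_0)\mid G=g].
\end{equation}
\item If Assumption NS fails, then $F_{1,1}$ is not identified at the design under ``CiC or LOU.'' This remains true if $h$ is required to be the identity.
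\item Let the outcomes be bounded, and let $c(y)$ be the first coordinate of $y$. If Assumption LS holds, then \eqref{eq:id} is also valid under Assumption PT. If Assumption LS fails, then $\theta$ is not identified at the design under ``PT or CiC,'' nor under ``PT or LOU.''
\end{enumerate}
\end{theorem}

Parts (i) and (ii) show that NS is the exact condition for triple robustness. Part (iii) shows that LS is the exact condition for the combination of DiD, CiC, and LOU studied by \citet{CDST25}. Parallel trends is therefore the hard assumption to add. It combines with SC in means, as \citet{SXZ25} show, but it combines with CiC or LOU only at special designs.

The name nonlinear synthetic control comes from the following consequence of Lemma~\ref{lem:kernel} in the appendix. Under CiC and NS,
\begin{equation}\label{eq:nsc}
\frac{dF_{1,t}}{dF_t}=\Phi(\rho_t),\qquad t=0,1.
\end{equation}
The researcher learns in period 0 how the treated density depends on the control densities, and applies the same function in period 1.

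For example, let $F_{g,0}=N(m_g,V)$ with distinct means, and suppose that there are $d+1$ control groups with affinely independent means. Write $m_1=\sum_{g\ge2}\lambda_gm_g$ with $\sum_g\lambda_g=1$. There is no close comparison group, and LS fails. However, the densities satisfy $f_{1,0}=C\prod_{g\ge2}f_{g,0}^{\lambda_g}$ for a constant $C$. By \eqref{eq:nsc}, the same Cobb--Douglas formula gives the counterfactual density in period 1, whatever the map $h$ may be.

\subsection{The number of control groups}

We now ask how many control groups are needed. Fix arbitrary positive $C^2$ functions $f_1,\ldots,f_{J+1}$ on a neighborhood of $[0,1]^d$, and fix the group probabilities. For $a=(a_1,\ldots,a_{J+1})\in\R^{d(J+1)}$, consider the design in which $F_{g,0}$ has density proportional to
\[
f_g(y)\exp(a_g'y),\qquad y\in[0,1]^d.
\]
We say that a property holds at \emph{almost every design} if, for every choice of the $f_g$, it holds for Lebesgue-almost every $a$.

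\begin{theorem}\label{thm:count}
The following statements hold at almost every design.
\begin{enumerate}
\item If $J\le d$, then $F_{1,1}$ is not identified under Assumption CiC.
\item If $J\ge d+1$, then $h$ (up to a null set) and $F_{1,1}$ are identified under Assumption CiC.
\item If $J\ge d+2$, then Assumption NS holds.
\item If $J\ge2d+2$, then Assumption NS holds with $\Phi\in C^2(\R^J)$.
\end{enumerate}
The number in (iii) is sharp: for $J=d+1$, there are $f_g$ such that Assumption NS fails for all $a$ near zero.
\end{theorem}

The score has $J-1$ free coordinates. With $d+2$ groups, it has more coordinates than the outcome and separates almost all outcome values. With $d+1$ groups, several outcome values may share a score. A one-to-one map must also preserve their conditional probabilities given the score, and these generically differ. A random transition can mix such values without leaving a trace. This is why robustness to LOU costs exactly one more control group.

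\section{Estimation and inference}\label{sec:est}

\subsection{Semiparametric estimation}

We split an iid sample into a training sample of size $m$, a selection sample of size $m$, and an evaluation sample of size $n\ge m$. We allow $m/n\to0$, in which case splitting has no first-order cost. Fix sequences $\delta_n$ and $\tau_n$ with
\begin{equation}\label{eq:tuning}
m^{-1/2}\le\delta_n,\qquad \delta_n^2=o(\tau_n),\qquad \tau_n=o(n^{-1/2}).
\end{equation}
One choice is $m\approx n/\log n$, $\delta_n=n^{-1/4}/\log n$, and $\tau_n=n^{-1/2}/\log n$.

Let $\|\cdot\|$ be the $L_2$ norm under the control law. For a $C^1$ function $\Gamma$ on $\R^J$, let $\|\Gamma\|_*$ be the sum of $\sup|\Gamma|$, $\sup|\nabla\Gamma|$, and the Lipschitz constant of $\nabla\Gamma$, all taken on the simplex. Define
\[
T_\Gamma(s)\equiv\Gamma(s)+\nabla\Gamma(s)'(\G-s).
\]
By Taylor's theorem, for any simplex-valued function $\hat\rho_t$,
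\begin{equation}\label{eq:orth}
\big|\Ec[T_\Gamma(\hat\rho_t(Y_t))\mid Y_t]-\Gamma(\rho_t(Y_t))\big|\le\tfrac12\|\Gamma\|_*\,|\hat\rho_t(Y_t)-\rho_t(Y_t)|^2.
\end{equation}
This is the source of Neyman orthogonality \citep{DML18} with respect to the scores.

The training sample supplies $\hat\rho_0,\hat\rho_1,\hat\Phi,\hat\Psi$, and $\hat b_L$. We set $\hat r\equiv\hat\Phi\circ\hat\rho_0$, and we suppress the argument $Y_t$ of $\hat\rho_t$ and $\rho_t$. Let $\tilde P$ denote the average over controls in the selection sample. Compute
\begin{align*}
\hat\beta&\equiv\arg\min_v\tilde P(\hat r-v'\hat\rho_0)^2,\qquad \hat R\equiv\tilde P(\hat r-\hat\beta'\hat\rho_0)^2,\\
\hat\Lambda&\equiv\tilde P\big[\,|\G-\hat\rho_1|^2-|\G-\hat\rho_0|^2-\tfrac12|\hat\rho_0-\hat\rho_1|^2\big].
\end{align*}
The statistic $\hat R$ measures the distance from LS, and $\hat\Lambda$ is a penalized estimate of $I$. Let $\tilde b\equiv\hat b_L$ if $\hat\Lambda>\tau_n$, and $\tilde b\equiv\hat\Psi\circ\hat\rho_0$ otherwise. Let
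\[
\hat\gamma\equiv(\tilde P[\G\hat\rho_0'])^{-1}\tilde P[\G\{c(Y_1)-\tilde b(Y_0)\}].
\]
Weights $\omega_0,\omega_1$ and a final forecast $\hat b$ are chosen as follows.

\begin{center}
\begin{tabular}{llll}
\toprule
Case & Condition & Weights $\omega_t$, $t=0,1$ & Forecast $\hat b$\\
\midrule
(S) & $\hat R\le\tau_n$ & $\hat\beta'\G$ & $\tilde b+\hat\gamma'\hat\rho_0$\\
(L) & $\hat R>\tau_n$, $\hat\Lambda>\tau_n$ & $\hat r(Y_0)$ & $\tilde b$\\
(C) & $\hat R>\tau_n$, $\hat\Lambda\le\tau_n$ & $T_{\hat\Phi}(\hat\rho_t)$ & $\tilde b$\\
\bottomrule
\end{tabular}
\end{center}

Put $\hat W\equiv\omega_1c(Y_1)-\omega_0\hat b(Y_0)$. In case (C), we also subtract from $\hat W$ a control variate
\[
\hat C(\Gamma)\equiv T_\Gamma(\hat\rho_1)-T_\Gamma(\hat\rho_0).
\]
We choose $\Gamma=\hat\Gamma$ to minimize the variance of the result under $\tilde P$, over the set $\mathcal A_{k_n}$ of polynomials with degree at most $k_n$ and coefficients in $[-k_n,k_n]$. Let $M_k$ be the number of monomials of degree at most $k$ plus $\max_{\Gamma\in\mathcal A_k}\|\Gamma\|_*$. We let $k_n$ be bounded, or grow slowly enough that
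\begin{equation}\label{eq:slow}
M_{k_n}^q(\sqrt n\,\tau_n+\delta_n)\to0\quad\text{for every }q.
\end{equation}
The control variate matters only for efficiency, and $k_n=0$ omits it.

With $P^{\rm trt}_n$ and $P_n^{\rm ctl}$ denoting averages over the treated and the controls in the evaluation sample, the estimator is
\[
\hat\theta\equiv P_n^{\rm trt}[c(Y_1)-\hat b(Y_0)]-P_n^{\rm ctl}[\hat W].
\]
Let $\hat\sigma$ be the usual unequal-variance standard error for this difference of two means.

\subsection{Uniform inference}

Fix constants $\kappa>0$ and $L<\infty$, normalize $|c|\le1$, and write $p_1\equiv\mathbb P(G=1)$. Let $\mathcal P$ be a class of laws satisfying the following two assumptions.

\begin{assumption}{R}[Regularity]
Each $P\in\mathcal P$ satisfies CiC, or LOU, or SC, or both PT and LS. In addition:
\begin{enumerate}
\item $\kappa\le p_1\le1-\kappa$, the eigenvalues of $\Sigma$ are at least $\kappa$, and $\E[\var(c(Y_1)\mid Y_0,G)\mid G=1]\ge\kappa$.
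\item Assumption NS holds with $\|\Phi\|_*\le L$.
\end{enumerate}
\end{assumption}

\begin{assumption}{FS}[First Stage]
The $\hat\rho_t$ are simplex-valued, and $|\hat b_L|,|\hat\Psi|\le1$. Uniformly over $\mathcal P$:
\begin{enumerate}
\item $\|\hat\Phi\|_*=O_p(1)$, and $\|\hat\rho_0-\rho_0\|$, $\|\hat\rho_1-\rho_1\|$, and $\|(\hat\Phi-\Phi)(\rho_0)\|$ are $O_p(\delta_n)$.
\item Under LOU, $\|\hat b_L-b_L\|=O_p(\delta_n)$.
\item Under CiC, and under LOU with $I\le\kappa$, the Lipschitz constant of $\hat\Psi$ is $O_p(1)$ and $\|(\hat\Psi-\Psi)(\rho_1)\|=O_p(\delta_n)$.
\end{enumerate}
\end{assumption}

A smooth $\Phi$ exists at every design satisfying LS, and at almost every design with $2d+2$ control groups. Assumption FS asks for rates slightly faster than $n^{-1/4}$, and any learning method that achieves them may be used.

The requirements on $\hat\Phi$ and $\hat\Psi$ follow from ordinary regression rates. Suppose that $\hat\rho_0$, $\hat\rho_1$, and a preliminary estimate $\check r$ have errors $O_p(\delta_n)$ in the supremum norm. Let $\hat\Phi$ minimize, to within $\delta_n$, the convex criterion
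\[
\sup_y|\check r(y)-\Gamma(\hat\rho_0(y))|+\delta_n\|\Gamma\|_* .
\]
The criterion is $O_p(\delta_n)$ at $\Phi$, and hence at $\hat\Phi$. This gives both conditions on $\hat\Phi$. If $c=\Psi\circ\rho_1$ with $\Psi$ $L$-Lipschitz at the laws in FS(iii), the same construction with a Lipschitz penalty gives $\hat\Psi$. Finally, $\rho_t$, $b_L$, and $\mathbb P(G=1\mid Y_0)$ are regression functions, and the last one determines $r$. On a cube, with densities bounded away from zero and infinity and H\"older smoothness $s$, they can be estimated at the uniform rate $(\log m/m)^{s/(2s+d)}$ \citep{S82}. With the sequences suggested after \eqref{eq:tuning}, $s>d/2$ is enough.

\begin{theorem}\label{thm:unif}
Let Assumptions R and FS and conditions \eqref{eq:tuning} and \eqref{eq:slow} hold. Then $\hat\sigma=O_p(n^{-1/2})$ uniformly over $\mathcal P$, and
\[
\sup_{P\in\mathcal P}\ \sup_{x\in\R}\Big|P\Big(\frac{\hat\theta-\theta}{\hat\sigma}\le x\Big)-\mathbb P(N(0,1)\le x)\Big|\to0 .
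\]
\end{theorem}

The interval $\hat\theta\pm z_{1-\alpha/2}\hat\sigma$ therefore has asymptotic coverage $1-\alpha$ uniformly. No separation between the models is assumed. To see why none is needed, suppose that LOU holds but the rule selects case (C). This can happen only if $I$ is of order $\tau_n$ or less. Under LOU, the score moves like a martingale, so the first-order term in the bias of case (C) vanishes. The bias is then of order $I$, and not $\sqrt I$, which makes it $o(n^{-1/2})$. A similar argument covers a mistaken choice of case (S).

\subsection{Efficiency}

Under CiC, define the population versions
\[
W\equiv T_\Phi(\rho_1)c(Y_1)-T_\Phi(\rho_0)b(Y_0),\qquad C(\Gamma)\equiv T_\Gamma(\rho_1)-T_\Gamma(\rho_0).
\]
Below, ``smooth'' means $C^\infty$ on a neighborhood of the relevant cube.

\begin{theorem}\label{thm:eff}
Let the conditions of Theorem~\ref{thm:unif} hold with $k_n\to\infty$. Fix $P\in\mathcal P$ at which Assumption LS fails.
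\begin{enumerate}
\item If LOU holds and $I>0$, then $\sqrt n(\hat\theta-\theta)\to_dN(0,V_{\rm LOU})$, where
\[
V_{\rm LOU}=\frac{\var(c(Y_1)-b_L(Y_0)\mid G=1)}{p_1}+\frac{\Ec[r(Y_0)^2\{c(Y_1)-b_L(Y_0)\}^2]}{1-p_1}.
\]
\item Let CiC hold. Suppose that $(Y_0,h^{-1}(Y_1))$ has a positive smooth density on $[0,1]^{2d}$ in every control group, that $c\circ h$ is smooth, and that $\rho_0$ is one-to-one with an injective derivative on $[0,1]^d$. Then $\sqrt n(\hat\theta-\theta)\to_dN(0,V_{\rm CiC})$, where
\[
V_{\rm CiC}=\frac{\var(c(Y_1)-b(Y_0)\mid G=1)}{p_1}+\frac{\inf_{\Gamma\in C^1}\Ec[\{W-C(\Gamma)\}^2]}{1-p_1}.
\]
\end{enumerate}
In each case, no estimator that is regular in the model imposing only the true assumption has a smaller asymptotic variance.
\end{theorem}

The variance in (i) is the bound of \citet{H98}. The main step for (ii) is to show that the control variates $C(\Gamma)$ exhaust the overidentifying restrictions of the CiC model. We make no efficiency claim at designs that satisfy LS.

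\section{Repeated cross-sectional data}\label{sec:rc}

Suppose now that different individuals are sampled in the two periods, with the same group probabilities. The forecast $b_L$ is no longer identified, but $\rho_t$, $r$, and $I$ are. Both CiC and LOU imply the following restriction on the marginal laws.

\begin{assumption}{CK}[Common Kernel]
There is a Markov kernel $K$ such that $F_{g,1}=F_{g,0}K$ for every $g\ge1$.
\end{assumption}

\begin{theorem}\label{thm:rc}
Let Assumption CK hold, and let $|c|\le1$.
\begin{enumerate}
\item If Assumption NS holds and $\nabla\Phi$ is $L$-Lipschitz on the simplex, then
\[
\big|\mu-\Ec[\Phi(\rho_1(Y_1))c(Y_1)]\big|\le LI/2 .
\]
\item Let $I=0$, and do not assume NS. Let $q_r(\cdot\mid s)$ and $q_c(\cdot\mid s)$ be the quantile functions, among controls, of $r(Y_0)$ given $\rho_0=s$ and of $c(Y_1)$ given $\rho_1=s$. The sharp identified set for $\mu$ is
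\[
\Big[\Ec\int_0^1q_r(1-u\mid\rho_0)\,q_c(u\mid\rho_0)\,du,\ \ \Ec\int_0^1q_r(u\mid\rho_0)\,q_c(u\mid\rho_0)\,du\Big].
\]
\end{enumerate}
\end{theorem}

Part (i) bounds the error of formula \eqref{eq:nsc} when CiC fails because of additional noise, and the bound is a function of observables. Part (ii) gives valid bounds under CiC for any number of control groups. These bounds collapse to a point under NS.

For estimation, split each cross-section as in Section~\ref{sec:est}. Set $\tilde b=\hat\Psi\circ\hat\rho_0$ and $k_n=0$, and use case (C) whenever $\hat R>\tau_n$. Average the terms that involve $Y_t$ over the sample from period $t$, and let $\hat\sigma^2$ be the sum of the estimated variances of the resulting four means.

\begin{corollary}\label{cor:rc}
Let every $P\in\mathcal P$ satisfy CiC or SC, and replace the variance condition in Assumption R by $\var(c(Y_1)\mid G=1)\ge\kappa$. Under the other conditions of Theorem~\ref{thm:unif}, its conclusion holds for repeated cross-sections.
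\end{corollary}

\section{Conclusion}\label{sec:conc}

A few heterogeneous control groups are generically enough to identify a counterfactual distribution under any one of CiC, LOU, and SC, and to remove monotonicity from the CiC model. The resulting inference is uniformly valid, and it is efficient at smooth laws without a linear synthetic control. The results have limits. The assumption that holds must hold for all groups used. The inference theory needs a smooth $\Phi$, which we guarantee at almost every design only from $2d+2$ control groups onward, and the constant $L$ can be large when the control groups are nearly alike. We have not studied finite-sample performance.

\begin{thebibliography}{99}
\bibitem[Abadie et~al.(2010)]{ADH10} Abadie, A., A. Diamond, and J. Hainmueller (2010). Synthetic control methods for comparative case studies: Estimating the effect of California's tobacco control program. \emph{Journal of the American Statistical Association} 105, 493--505.
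\bibitem[Athey and Imbens(2006)]{AI06} Athey, S. and G.~W. Imbens (2006). Identification and inference in nonlinear difference-in-differences models. \emph{Econometrica} 74, 431--497.
\bibitem[Bara\'nski et~al.(2020)]{BGS20} Bara\'nski, K., Y. Gutman, and A. \'Spiewak (2020). A probabilistic Takens theorem. \emph{Nonlinearity} 33, 4940--4966.
\bibitem[Blackwell(1953)]{B53} Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics} 24, 265--272.
\bibitem[Botvinick-Greenhouse and Yang(2026)]{BY26} Botvinick-Greenhouse, J. and Y. Yang (2026). On the unique recovery of transport maps and vector fields from finite measure-valued data. arXiv:2604.07671.
\bibitem[Callaway et~al.(2025)]{CDST25} Callaway, B., D. Dyal, P.~H.~C. Sant'Anna, and E.~S. Tsyawo (2025). Beyond parallel trends: An identification-strategy-robust approach to causal inference with panel data. arXiv:2511.21977.
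\bibitem[Chernozhukov et~al.(2018)]{DML18} Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey, and J. Robins (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econometrics Journal} 21, C1--C68.
\bibitem[Ding and Li(2019)]{DL19} Ding, P. and F. Li (2019). A bracketing relationship between difference-in-differences and lagged-dependent-variable adjustment. \emph{Political Analysis} 27, 605--615.
\bibitem[Gunsilius(2023)]{G23} Gunsilius, F.~F. (2023). Distributional synthetic controls. \emph{Econometrica} 91, 1105--1117.
\bibitem[Hahn(1998)]{H98} Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. \emph{Econometrica} 66, 315--331.
\bibitem[Hyv\"arinen and Morioka(2016)]{HM16} Hyv\"arinen, A. and H. Morioka (2016). Unsupervised feature extraction by time-contrastive learning and nonlinear ICA. \emph{Advances in Neural Information Processing Systems} 29.
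\bibitem[Leeb and P\"otscher(2005)]{LP05} Leeb, H. and B.~M. P\"otscher (2005). Model selection and inference: Facts and fiction. \emph{Econometric Theory} 21, 21--59.
\bibitem[Rosenbaum(1987)]{R87} Rosenbaum, P.~R. (1987). The role of a second control group in an observational study. \emph{Statistical Science} 2, 292--306.
\bibitem[Sauer et~al.(1991)]{SYC91} Sauer, T., J.~A. Yorke, and M. Casdagli (1991). Embedology. \emph{Journal of Statistical Physics} 65, 579--616.
\bibitem[Shi et~al.(2022)]{SSMB22} Shi, C., D. Sridhar, V. Misra, and D. Blei (2022). On the assumptions of synthetic control methods. \emph{Proceedings of AISTATS}.
\bibitem[Shrestha and Fu(2024)]{SF24} Shrestha, S. and X. Fu (2024). Towards identifiable unsupervised domain translation: A diversified distribution matching approach. \emph{Proceedings of ICLR}.
\bibitem[Stone(1982)]{S82} Stone, C.~J. (1982). Optimal global rates of convergence for nonparametric regression. \emph{Annals of Statistics} 10, 1040--1053.
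\bibitem[Sun and Tchetgen Tchetgen(2025)]{ST25} Sun, J. and E.~J. Tchetgen Tchetgen (2025). On a debiased and semiparametric efficient changes-in-changes estimator. arXiv preprint.
\bibitem[Sun et~al.(2025)]{SXZ25} Sun, Y., H. Xie, and Y. Zhang (2025). Difference-in-differences meets synthetic control: Doubly robust identification and estimation. arXiv preprint.
\bibitem[Torous et~al.(2024)]{TGR24} Torous, W., F. Gunsilius, and P. Rigollet (2024). An optimal transport approach to estimating causal effects via nonlinear difference-in-differences. \emph{Journal of Causal Inference} 12.
\bibitem[van der Vaart(1998)]{V98} van der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\bibitem[Wang and Zhang(2022)]{WZ22} Wang, R. and Z. Zhang (2022). Simultaneous optimal transport. arXiv:2201.03483.
\bibitem[Xi and Bloem-Reddy(2023)]{XB23} Xi, Q. and B. Bloem-Reddy (2023). Indeterminacy in generative models: Characterization and strong identifiability. \emph{Proceedings of AISTATS}.
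\end{thebibliography}

\appendix
\numberwithin{equation}{section}
\section{Appendix: proofs of the theoretical results}

We use the Lusin--Souslin theorem without further mention: a one-to-one Borel map on a Borel set has a Borel image and a Borel inverse. Assumption CiC implies CK with $K(y,\cdot)$ the point mass at $h(y)$. Assumption LOU implies CK with $K$ the conditional law of $Y_1(0)$ given $Y_0$. Under CK, let $Z\sim F_0$ and $Y\mid Z\sim K(Z,\cdot)$, and put $S_0\equiv\rho_0(Z)$ and $S_1\equiv\rho_1(Y)$.

\begin{lemma}\label{lem:kernel}
Under Assumption CK, $Y\sim F_1$, $\mu=\E[r(Z)c(Y)]$, and
\[
\E[S_0\mid Y]=S_1,\qquad I=\E|S_0-S_1|^2 .
\]
If $\nabla\Gamma$ is $L$-Lipschitz on the simplex and $|v|\le1$, then
\begin{equation}\label{eq:mart}
\big|\E[\{\Gamma(S_0)-\Gamma(S_1)\}v(Y)]\big|\le LI/2 .
\end{equation}
Under CiC, $I=0$. Under LOU, $I=\Delta$, where $\Delta\equiv\Ec|\rho_0(Y_0)-\rho_1(Y_1)|^2$.
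\end{lemma}

\begin{proof}
The first two claims restate $F_0K=F_1$ and $(rF_0)K=F_{1,1}$. For a Borel set $A$, the coordinate for group $g$ of $\E[S_0\mathbf 1_A(Y)]$ is $\pi_gF_{g,0}K(A)=\pi_gF_{g,1}(A)$. This is also the coordinate of $\E[S_1\mathbf 1_A(Y)]$. Hence $\E[S_0\mid Y]=S_1$, and the formula for $I$ follows. For \eqref{eq:mart}, expand $\Gamma$ around $S_1$; the linear term has conditional mean zero given $Y$. Under CiC, $Z$ is a function of $Y$, so $S_0=S_1$. Under LOU, $(Z,Y)$ has the law of $(Y_0,Y_1)$ among controls.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $\rho$ and $u$ be $C^k$ maps on a neighborhood of $[0,1]^d$, with $1\le k\le\infty$ and $\rho$ taking values in $\R^J$. If $\rho$ is one-to-one with an injective derivative on the cube, then $u=\Gamma\circ\rho$ on the cube for some $C^k$ map $\Gamma$ on $\R^J$.
\end{lemma}

\begin{proof}
At each $y$ in the cube, the inverse function theorem gives a $C^k$ map $\Pi_y$, defined near $\rho(y)$, with $\Pi_y\circ\rho$ equal to the identity near $y$. By injectivity and compactness, points of the cube whose images are close to $\rho(y)$ are close to $y$. After shrinking the domain of $\Pi_y$, the map $u\circ\Pi_y$ therefore agrees with $u\circ\rho^{-1}$ wherever that domain meets the image of the cube. Join these maps with a partition of unity.
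\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
Part (i). Equation \eqref{eq:id} is equivalent to $\mu=\mu^\circ$, where
\[
\mu^\circ\equiv\Ec[e(Y_0)b(Y_0)]+\beta'\Ec[\G c(Y_1)],\qquad e\equiv r-\beta'\rho_0 .
\]
Under SC, $\Sigma$ is nonsingular, $e=0$, and $\pi_g\beta_g$ are the weights in Assumption SC. Thus $\mu^\circ=\mu$.

Under CiC or LOU, Lemma~\ref{lem:kernel} gives $\Ec[\G c(Y_1)]=\E[S_1c(Y)]=\E[S_0c(Y)]$. Therefore
\[
\mu^\circ-\mu=\E[e(Z)\{b(Z)-c(Y)\}].
\]
If $I>0$, then CiC fails and LOU holds. In that case $b(Z)=\E[c(Y)\mid Z]$, and the difference is zero. If $I=0$, then $S_0=S_1$ almost surely. By NS, $e(Z)$ is a function of $S_1$, and $b(Z)=\Psi(S_1)=\E[c(Y)\mid S_1]$. The difference is again zero.

Part (ii). Let $K(y,\cdot)$ be the conditional law of $Z\sim F_0$ given $\rho_0(Z)=\rho_0(y)$. For any density $v$ with respect to $F_0$, we have $(vF_0)K=\Ec[v\mid\rho_0]F_0$. So $K$ preserves every control law. It does not preserve $F_{1,0}$, because NS fails. In a first model, draw $Y_1(0)$ from $K(Y_0,\cdot)$ in every group. Then LOU holds and $F_{1,1}\ne F_{1,0}$. In a second model, keep the controls as they are, and set $Y_1(0)=Y_0$ in the treated group. Then CiC holds with $h$ the identity, and $F_{1,1}=F_{1,0}$. With $Y_1(1)=Y_0$ in both models, the observed laws coincide.

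Part (iii). Under LS, $e=0$ and $F_{1,0}=\sum_gw_gF_{g,0}$, so the weights sum to one. Adding the common trend under PT gives $\mu=\sum_gw_g\int c\,dF_{g,1}=\mu^\circ$.

Suppose that LS fails. As a linear functional on $C_c^\infty(\R^d)$, $F_{1,0}$ is then outside the span of the control laws. So there is $u\in C_c^\infty(\R^d)$ with $\int u\,dF_{1,0}=1$ and $\int u\,dF_{g,0}=0$ for $g\ge2$. For small $\varepsilon>0$, the map $h(y)=y+\varepsilon u(y)(1,0,\ldots,0)'$ is a diffeomorphism, increasing if $d=1$. Let $Y_1(0)=h(Y_0)$ for the controls and $Y_1(1)=Y_0$ for the treated. If $Y_1(0)=h(Y_0)$ for the treated, then CiC and LOU hold and $\theta=-\varepsilon$. If instead $Y_1(0)=Y_0$ for the treated, then PT holds and $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $\ell$ be the vector of log density ratios of groups $3,\ldots,J+1$ against group 2, and let $u$ be the log density ratio of group 1 against group 2. Up to additive constants,
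\[
\ell(y)=\ell^0(y)+Ay,\qquad u(y)=u^0(y)+(a_1-a_2)'y,
\]
where $A$ has rows $(a_g-a_2)'$ and $\ell^0,u^0$ do not depend on $a$. We use $(A,a_2,a_1-a_2)$ as parameters. The score $\rho_0$ is the image of $\ell$ under a diffeomorphism onto the open simplex. Assumption NS holds if and only if $u$ is almost everywhere a function of $\ell$. All exceptional sets below are $\sigma$-compact or have $\sigma$-compact complements, so Fubini's theorem applies to them.

Part (i). For almost every $a$, the map $(\ell,u)$ has rank $J$ at the center of the cube. Complete it to local coordinates $(x,u)$, where $x\in\R^{d-1}$ includes $\ell$. On a small box in these coordinates, $F_{2,0}$ has a positive continuous density. Let $H(\cdot\mid x)$ be the conditional distribution function of $u$ within the box. Define $\sigma(x,u)=(x,H^{-1}(1-H(u\mid x)\mid x))$ on the box, and let $\sigma$ be the identity elsewhere. This Borel involution preserves $F_{2,0}$ and $\ell$, and hence every control law. It changes the density of $F_{1,0}$ with respect to $F_{2,0}$ from $e^u$ to $e^{u\circ\sigma}$. If $Y_1=Y_0$ for the controls, then both $h=\sigma$ and the identity fit the data, and they give different counterfactual laws.

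Part (ii). It suffices to use $d+1$ control groups, so that $A$ is $d\times d$. For fixed $y$, the determinant of $\partial\ell(y)=\partial\ell^0(y)+A$ is a nonzero polynomial in $A$. Hence, for almost every $A$, the open set $O\subset(0,1)^d$ on which the determinant is nonzero has full measure. Fix such an $A$, and define on $O$
\[
\chi(y)\equiv\frac{f_2(y)\exp(a_2'y)}{|\det\partial\ell(y)|}.
\]
For $y\in O$, the set of $\tilde y\in O\setminus\{y\}$ with $\ell(\tilde y)=\ell(y)$ is discrete, hence countable, and does not depend on $a_2$. For each such $\tilde y$, the equation $\chi(\tilde y)=\chi(y)$ confines $a_2$ to a hyperplane. So, for almost every $a_2$, almost every $y$ shares its value of $(\ell,\chi)$ with no other point of $O$.

Now suppose that $h$ and $\tilde h$ both carry $F_{g,0}$ to $F_{g,1}$ for all control groups. Then $\sigma\equiv\tilde h^{-1}\circ h$ is defined and one-to-one on a set of full measure, and it preserves every control law. In particular, $\sigma(y)\in O$ for almost every $y$. Lemma~\ref{lem:kernel}, applied to $\sigma$, gives $\ell\circ\sigma=\ell$ almost everywhere. Cover $O$ by countably many open sets $O_i$ on which $\ell$ is a diffeomorphism. Let $E$ be a Borel subset of $\{y\in O_i:\sigma(y)\in O_j,\ \ell(\sigma(y))=\ell(y)\}$. On $E$, we have $\sigma=(\ell|_{O_j})^{-1}\circ\ell$. Injectivity, invariance, and a change of variables give
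\[
F_{2,0}(E)=F_{2,0}(\sigma(E))=\int_E\frac{\chi(\sigma(y))}{\chi(y)}\,dF_{2,0}(y).
\]
Since $E$, $i$, and $j$ are arbitrary, $\chi\circ\sigma=\chi$ almost everywhere. Therefore $\sigma(y)=y$ almost everywhere, and $h=\tilde h$.

Part (iii). Fix $y$. The map $(\tilde y,A)\mapsto\ell(\tilde y)-\ell(y)$ is a submersion in $A$ when $\tilde y\ne y$. Its zero set is therefore a $C^1$ manifold of dimension $d(J-1)+d-(J-1)$. When $J\ge d+2$, this is less than $d(J-1)$, so its projection on the space of matrices $A$ is null. By Fubini's theorem, for almost every $A$, $\ell$ is one-to-one on a Borel set of full measure. Hence $u$ is almost everywhere a Borel function of $\ell$.

Part (iv). Apply the same count to the equation $\ell(\tilde y)=\ell(y)$ in $(y,\tilde y,A)$ with $\tilde y\neq y$, and to the equation $\partial\ell(y)v=0$ in $(y,v,A)$ with $|v|=1$. When $J-1>2d$, both solution sets project to null sets. So, for almost every $A$, $\rho_0$ is one-to-one with an injective derivative on the cube, and Lemma~\ref{lem:ext} applies to $r$.

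Sharpness of (iii). For $J=d+1$, take $\ell^0(y)=((y_1-\frac12)^2,y_2,\ldots,y_d)$ and $u^0(y)=y_1$. Consider small disjoint neighborhoods of $(\frac14,\frac12,\ldots,\frac12)$ and $(\frac34,\frac12,\ldots,\frac12)$. For all $a$ near zero, $\ell$ is a diffeomorphism on each of them, the two images share an open set, and the two ranges of $u$ are disjoint. Diffeomorphisms preserve null sets, so $u$ is not almost everywhere a function of $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
It suffices to argue along an arbitrary sequence of laws in $\mathcal P$. Passing to a subsequence, we may assume that the same identification assumption holds throughout, and that $I\le\kappa$ either always or never. We drop the subscript $n$ from $\delta_n$ and $\tau_n$ and write $M\equiv M_{k_n}$. Expectations hold all estimates fixed. The statement that $X=O_p(\cdot)$ on an event refers to $X$ multiplied by the indicator of that event.

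Given the training and selection samples, $\hat\theta$ is centered at $\theta-B$, where
\[
B\equiv\Ec[r\hat b]+\Ec[\hat W]-\mu .
\]
Steps 1--4 show that $B=O_p(M\tau)$, which is $o_p(n^{-1/2})$ by \eqref{eq:slow}.

\emph{Step 1: the selection statistics.} By Assumption FS, $\|\hat r-r\|=O_p(\delta)$. Since the selection sample is independent of the training sample, the same bounds hold in the norm of $\tilde P$. Thus $\tilde P[\hat\rho_0\hat\rho_0']$ and $\tilde P[\G\hat\rho_0']$ equal $\Sigma+O_p(\delta)$, and $\hat\beta-\beta=O_p(\delta)$. Let $e\equiv r-\beta'\rho_0$ and $R\equiv\|e\|^2$. The function $e$ is bounded, so $\tilde Pe^2=R+O_p(\sqrt{R/m})$. By the triangle inequality,
\begin{equation}\label{eq:R}
\hat R^{1/2}=R^{1/2}+O_p(\delta).
\end{equation}
In case (S), it follows that $\|r-\hat\beta'\rho_0\|=O_p(\sqrt\tau)$.

The summand in $\hat\Lambda$ is bounded by a constant times $|\hat\rho_0-\hat\rho_1|$, and its mean is
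\[
I+\|\hat\rho_1-\rho_1\|^2-\|\hat\rho_0-\rho_0\|^2-\tfrac12\|\hat\rho_0-\hat\rho_1\|^2 .
\]
Since $\|\hat\rho_0-\hat\rho_1\|=\sqrt\Delta+O_p(\delta)$ and $m^{-1/2}\le\delta$, we obtain $\hat\Lambda=I-\Delta/2+O_p(\delta\sqrt\Delta+\delta^2)$. Hence
\[
|\hat\Lambda-(I-\Delta/2)|\le\Delta/4+O_p(\delta^2).
\]
Under CiC, $I=0$, so $\hat\Lambda\le\tau$ with probability tending to one. Under LOU, $I=\Delta$, so $\hat\Lambda\ge I/4-O_p(\delta^2)$. Under either assumption,
\begin{equation}\label{eq:I}
I=O_p(\tau)\quad\text{on the event }\{\hat\Lambda\le\tau\}.
\end{equation}

There are only two candidates for $\tilde b$, and both are determined by the training sample. Therefore
\begin{equation}\label{eq:gamma}
|\hat\gamma|\le O_p(1)\,\big|\Ec[\G\{c(Y_1)-\tilde b(Y_0)\}]\big|+O_p(m^{-1/2}).
\end{equation}
In particular, $\hat\gamma=O_p(1)$, and $\hat b$ is bounded in probability in the supremum norm.

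\emph{Step 2: SC holds, or PT and LS hold.} Here $R=0$ and $\mu=\beta'\Ec[\G c(Y_1)]$. By \eqref{eq:R}, case (S) is selected with probability tending to one. In that case,
\[
B=(\hat\beta-\beta)'\Ec[\G\{c(Y_1)-\hat b(Y_0)\}].
\]
The definition of $\hat\gamma$ makes the last expectation vanish under $\tilde P$, so it is $O_p(m^{-1/2})$. Thus $B=O_p(\delta^2)$.

\emph{Step 3: CiC or LOU holds, and $\hat\Lambda>\tau$.} By Step 1, we may assume that LOU holds. Then $\tilde b=\hat b_L$ and $\Ec[c(Y_1)\mid G,Y_0]=b_L(Y_0)$. By \eqref{eq:gamma}, $\hat\gamma=O_p(\delta)$, so $\|\hat b-b_L\|=O_p(\delta)$ in both cases (S) and (L). Let $\bar\omega\equiv\Ec[\omega_0\mid Y_0]$, which is $\hat\beta'\rho_0$ in case (S) and $\hat r$ in case (L). Then
\[
B=\Ec[(r-\bar\omega)(\hat b-b_L)]=O_p(\sqrt\tau\,\delta)=O_p(\tau).
\]

\emph{Step 4: CiC or LOU holds, and $\hat\Lambda\le\tau$.} By \eqref{eq:I}, we may assume that $I\le\kappa$. Let $\Gamma(s)=\hat\beta's$ in case (S) and $\Gamma=\hat\Phi$ in case (C). In both cases $\omega_t=T_\Gamma(\hat\rho_t)$, and $\varphi\equiv\Phi-\Gamma$ satisfies $\|\varphi\|_*=O_p(1)$ and $\|\varphi(S_0)\|=O_p(\sqrt\tau)$. Here and below, norms of functions of $(Z,Y)$ are taken under their joint law. Put $V\equiv\Psi(S_1)$. Assumption FS(iii) and \eqref{eq:I} give
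\[
\|\tilde b(Z)-V\|\le O_p(1)\big(\|\hat\rho_0-\rho_0\|+\sqrt I\,\big)+\|(\hat\Psi-\Psi)(S_1)\|=O_p(\sqrt\tau).
\]
By Lemma~\ref{lem:kernel}, $\Ec[\G c(Y_1)]=\E[S_1V]=\E[S_0V]$. The expectation in \eqref{eq:gamma} therefore equals $\E[S_0\{V-\tilde b(Z)\}]$, and $\hat\gamma=O_p(\sqrt\tau)$. So $\|\hat b(Z)-V\|=O_p(\sqrt\tau)$ in both cases.

By \eqref{eq:orth} and \eqref{eq:mart}, the control variate has mean $O_p(M(\delta^2+I))=O_p(M\tau)$. Apart from this term,
\begin{align*}
B&=\E[\Phi(S_0)\hat b(Z)]+\E[\Gamma(S_1)c(Y)]-\E[\Gamma(S_0)\hat b(Z)]-\E[\Phi(S_0)c(Y)]+O_p(\delta^2)\\
&=\E[\varphi(S_0)\hat b(Z)]-\E[\varphi(S_1)V]+O_p(\delta^2+I)\\
&=\E[\varphi(S_0)\{\hat b(Z)-V\}]+O_p(\delta^2+I)=O_p(\tau).
\end{align*}
The first line uses \eqref{eq:orth}. The second applies \eqref{eq:mart} to $\Phi$ and then conditions on $S_1$. The third applies \eqref{eq:mart} to $\varphi$, followed by the Cauchy--Schwarz inequality.

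\emph{Step 5: normal approximation.} Condition on the training and selection samples, and on which individuals in the evaluation sample are treated. The numbers of treated and controls are both at least $\kappa n/2$ with probability tending to one. The estimator is a difference of two independent sample means whose summands are bounded by $O_p(M)$. The treated summand has variance at least $\kappa$, so the conditional variance $\sigma^2$ of $\hat\theta$ is at least $\kappa/n$. By the Berry--Esseen theorem, the conditional law of $(\hat\theta-\theta+B)/\sigma$ is within $O_p(M/\sqrt n)=o_p(1)$ of the standard normal in Kolmogorov distance. The two sample variances have errors $O_p(M^2/\sqrt n)$, so $\hat\sigma/\sigma\to_p1$. Together with $B/\sigma\to_p0$, this proves the normal approximation.

It remains to bound $\sigma$, which needs an argument only in case (C). The variance minimized by $\hat\Gamma$ is a quadratic function of the polynomial coefficients. Its error under $\tilde P$ is therefore $O_p(M^qm^{-1/2})=o_p(1)$ uniformly over $\mathcal A_{k_n}$, for a fixed $q$. Since $0\in\mathcal A_{k_n}$, the variance of $\hat W$ is $O_p(1)$. Hence $\hat\sigma=O_p(n^{-1/2})$.
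\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
Since LS fails, $R>0$. By \eqref{eq:R}, case (S) is selected with probability tending to zero.

Part (i). Since $I>0$, case (L) is selected with probability tending to one. We have $B=o_p(n^{-1/2})$, and $\hat r$ and $\hat b_L$ are bounded in probability and $L_2$-consistent. This gives the stated limit. By \citet[Theorem 1]{H98}, $V_{\rm LOU}$ is the efficiency bound for the ATT under unconfoundedness when the control groups are pooled. Extend each pooled submodel by holding the law of $G$ given $(Y_0,G\ne1)$ fixed. The extension satisfies LOU and has the same score, so the bound also applies when the control labels are observed.

Part (ii). Let $U\equiv h^{-1}(Y_1)$ and $\rho\equiv\rho_0$. Among controls, $\rho_1(Y_1)=\rho(U)$ and $c(Y_1)=b(U)$, where $b=c\circ h$. By Lemma~\ref{lem:ext}, we may take $\Psi$ to be smooth with $b=\Psi\circ\rho$. Let $\mathcal C$ be the $L_2$ closure of $\{C(\Gamma):\Gamma\in C^1\}$, with elements set to zero for the treated. All its elements, as well as $W$, have mean zero.

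\emph{Step 1: the limit of the estimator.} Case (C) is selected with probability tending to one. Let $\varphi\equiv\hat\Phi-\Phi$. The product rule gives $T_{\varphi\Psi}(s)=\Psi(s)T_\varphi(s)+\varphi(s)\nabla\Psi(s)'(\G-s)$. Also, $T_\Gamma(s)$ is Lipschitz in $s$ with constant $O(\|\Gamma\|_*)$, and $\|\varphi(\rho)\|$ and $\|\hat b-b\|$ are $O_p(\delta)$. Hence, uniformly over $\Gamma\in\mathcal A_{k_n}$,
\[
\big\|\omega_1c(Y_1)-\omega_0\hat b(Y_0)-\hat C(\Gamma)-\{W-C(\Gamma-\varphi\Psi)\}\big\|=O_p(M\delta)=o_p(1).
\]
Since $\|\varphi\Psi\|_*=O_p(1)$, the Arzel\`a--Ascoli theorem places $\varphi\Psi$ in a fixed $C^1$-compact set with arbitrarily high probability. The sets $\mathcal A_k$ increase and their union is dense in $C^1$ on the simplex, so they approximate every compact set uniformly. It follows that $\min_{\Gamma\in\mathcal A_{k_n}}\|W-C(\Gamma-\varphi\Psi)\|$ converges in probability to the distance from $W$ to $\mathcal C$. By Step 5 of the previous proof, $\hat\Gamma$ attains this minimum up to $o_p(1)$. Therefore $\hat W$ converges in $L_2$ to the residual of $W$ after projection on $\mathcal C$. This gives the limit $N(0,V_{\rm CiC})$.

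\emph{Step 2: submodels and a gradient.} Let $j_g(y,u)$ be the density of $(Y_0,U)$ in control group $g$. Consider submodels $P_\epsilon$ that make the following changes simultaneously:
\begin{enumerate}[label=(\alph*)]
\item Perturb the group probabilities and the treated law of $(Y_0,Y_1)$ by arbitrary bounded scores.
\item Replace $j_g$ by $j_g+\epsilon\eta_g$, where $\eta_g$ is smooth, integrates to zero, and has equal marginals.
\item Replace $h$ by $h\circ\xi_\epsilon$, where $\xi_\epsilon$ is the flow of a smooth vector field $v$ with compact support in $(0,1)^d$.
\end{enumerate}
These submodels satisfy CiC, and their scores are bounded and form a linear space. Let $\mathcal T$ be its closure. The scores $\rho_{t,\epsilon}$, the ratio $r_\epsilon$, and $b_\epsilon\equiv b\circ\xi_\epsilon$ differ from their values at $P$ by $O(\epsilon)$ uniformly. Keep the functions $W$ and $b$ fixed at $P$. By \eqref{eq:orth} and Lemma~\ref{lem:kernel} under $P_\epsilon$,
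\[
\E_\epsilon[b(Y_0)\mid G=1]+\E_\epsilon[W\mid G\ne1]-\mu_\epsilon
=\E_\epsilon[\{r_\epsilon-\Phi(\rho_{0,\epsilon})\}(b-b_\epsilon)\mid G\neq1]+O(\epsilon^2)=O(\epsilon^2).
\]
Consequently,
\[
\psi\equiv\frac{\mathbf 1\{G=1\}}{p_1}\{c(Y_1)-b(Y_0)-\theta\}-\frac{\mathbf 1\{G\ne1\}}{1-p_1}W
\]
is a gradient of $\theta$. Similarly, $\E_\epsilon[C(\Gamma)\mid G\neq 1]=O(\epsilon^2)$ for every polynomial $\Gamma$, so $\mathcal C$ is orthogonal to $\mathcal T$.

By the convolution theorem \citep[Theorem 25.20]{V98}, every regular estimator has asymptotic variance at least the squared norm of the projection of $\psi$ on $\mathcal T$. Since $V_{\rm CiC}$ is the squared distance from $\psi$ to $\mathcal C$, it remains to show that every mean-zero $\zeta\in L_2(P)$ orthogonal to $\mathcal T$ belongs to $\mathcal C$.

\emph{Step 3: the orthogonal complement.} By (a), $\zeta$ vanishes for the treated and has mean zero in each control group. Write $\zeta_g(y,u)$ for its restriction to group $g$. In (b), first take $\eta_g(y,u)=q(y)\tilde q(u)$ with $\int q=\int\tilde q=0$. This shows that $\zeta_g$ is the sum of a function of $y$ and a function of $u$. Then take $\eta_g(y,u)=q(y)+q(u)$. Together with the zero mean, this gives
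\[
\zeta_g(y,u)=\alpha_g(u)-\alpha_g(y)
\]
for some $\alpha=(\alpha_g)_{g\geq2}\in L_2$.

The score of (c) in group $g$ is $-\dv_u(j_gv)/j_g$. Let $f$ be the density of $F_0$ and $\bar v\equiv fv$, which is an arbitrary smooth vector field with compact support. Write $\rho_g$ for the coordinate of $\rho$ for group $g$. Orthogonality gives
\[
0=\sum_g\int\alpha_g\dv(\rho_g\bar v)=\int(\alpha'\rho)\dv\bar v+\int\Big(\sum_g\alpha_g\nabla\rho_g\Big)'\bar v .
\]
Thus $N\equiv\alpha'\rho$ belongs to the Sobolev space $H^1$ and has weak gradient $\sum_g\alpha_g\nabla\rho_g$. Equivalently, $D\alpha=(N,\nabla N')'$, where $D(y)$ is the $(d+1)\times J$ matrix with rows $\rho(y)',\partial_1\rho(y)',\ldots,\partial_d\rho(y)'$. This matrix has full row rank on the cube, because $\partial\rho$ is injective and the coordinates of $\rho$ sum to one.

Choose smooth $N_k\to N$ in $H^1$ and smooth $\tilde\alpha_k\to\alpha$ in $L_2$, and set
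\[
\alpha_k\equiv\tilde\alpha_k+D'(DD')^{-1}\{(N_k,\nabla N_k')'-D\tilde\alpha_k\}.
\]
Then $\alpha_k$ is smooth, $\alpha_k\to\alpha$ in $L_2$, and $D\alpha_k=(N_k,\nabla N_k')'$. Differentiating $\alpha_k'\rho=N_k$ shows that $(\partial\alpha_k)'\rho=0$ on the cube. Extend $\alpha_k$ smoothly to $\R^d$. By Lemma~\ref{lem:ext}, choose a smooth $\Pi$ with $\Pi\circ\rho$ equal to the identity on the cube, and put $\Gamma_k(s)\equiv\alpha_k(\Pi(s))'s$. Then $\nabla\Gamma_k(\rho(y))=\alpha_k(y)$, so $T_{\Gamma_k}(\rho(y))=\alpha_k(y)'\G$. Therefore
\[
C(\Gamma_k)=\{\alpha_k(U)-\alpha_k(Y_0)\}'\G\to\zeta\quad\text{in }L_2,
\]
and $\zeta\in\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rc}]
Part (i) is \eqref{eq:mart} with $\Gamma=\Phi$ and $v=c$. For part (ii), Lemma~\ref{lem:kernel} shows that every admissible kernel gives a coupling $(Z,Y)$ of $F_0$ and $F_1$ with $S_0=S_1$. Conversely, let $K$ be the conditional law of $Y$ given $Z$ in any such coupling. Then $\E[S_0\mathbf 1_A(Y)]=\E[S_1\mathbf 1_A(Y)]$ for every Borel $A$, which says that $F_{g,0}K=F_{g,1}$ for all control groups. Given the common score, the coupling is otherwise unrestricted. The rearrangement inequality, applied conditionally on the score, bounds $\mu=\E[r(Z)c(Y)]$ as stated. The conditionally antitone and monotone couplings attain the endpoints, and their mixtures attain the intermediate values.
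\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rc}]
In cases (S) and (C), the bias $B$ and the expectation in \eqref{eq:gamma} depend only on the laws of $(G,Y_0)$ and $(G,Y_1)$. The bounds \eqref{eq:R} and \eqref{eq:gamma} in the proof of Theorem~\ref{thm:unif} are unchanged. Step 2 of that proof applies under SC, and Step 4 applies under CiC with $I=0$. Step 5 applies to four independent sample means, with the lower bound on the variance supplied by the treated in period 1.
\end{proof}

\end{document}
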